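\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,paralist,hyperref}

\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Comp}{\Lambda(n)}
\newcommand{\Par}{\Lambda^+(n)}
\newcommand{\Reg}{\Lambda^+_p(n)}
\newcommand{\Char}{\mathrm{char}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\wref}{\preccurlyeq}
\newcommand{\sref}{\leqslant}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{eg}[defn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[A Formula for Modular Idempotents]{A Closed Formula for Modular Idempotents of the Descent Algebras of Type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lim's theorem that the modular descent algebra of type A has a complete set of orthogonal primitive idempotents which are triangular with respect to Solomon's basis. The idempotents are given by one formula, valid over every field, and the only property of the algebra that we quote is its multiplication rule. We also obtain triangularity for strong refinement in place of weak refinement.
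\end{abstract}

\subjclass[2010]{05E10, 20C30}
\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $p\geq 0$. Solomon \cite{Sol} discovered that the group algebra $F\sym{n}$ has a subalgebra $\D=\D_{n,F}$, the descent algebra, with a basis $\{\Xi^q\}$ indexed by the compositions of $n$, and that sending $\Xi^q$ to the Young character $\varphi^q$ defines an algebra homomorphism $c$. For $p=0$, explicit complete sets of orthogonal primitive idempotents of $\D$ were found by Garsia--Reutenauer \cite{GR} and, among others, Saliola \cite[\S5]{Sal}. For $p>0$, Atkinson--van Willigenburg \cite{AW} determined the radical of $\D$. Erdmann--Schocker \cite{ES} then showed that the characteristic functions $\Char_\lambda$ of the $p$-equivalence classes, labelled by the $p$-regular partitions $\lambda$, lift to a complete set of orthogonal primitive idempotents.

The main theorem of Lim on modular idempotents \cite[Theorem 3.7]{Lim} constructs such lifts with the additional property that the lift of $\Char_\lambda$ has the form
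\[
\frac{1}{m(\lambda)!}\,\Xi^\lambda+\epsilon_\lambda ,
\]
where $m(\lambda)!$ is the product of the factorials of the multiplicities of the parts of $\lambda$, and $\epsilon_\lambda$ involves only proper weak refinements of $\lambda$. The proof starts from the results of \cite{AW,ES} and inverts a matrix of Young characters. It then lifts idempotents one at a time in a decreasing sequence of corner algebras, and follows the leading terms through this recursion along a chain of ideals. Benson--Lim \cite[\S8]{BL} extended the recursion to all finite Coxeter groups and all characteristics. Erdmann--Lim \cite[\S1]{EL} recently noted that no closed form is available in positive characteristic.

In this paper we replace the recursion by a formula. With $\lambda$ and $\mu$ running over the $p$-regular partitions of $n$, and $\prec$ denoting proper weak refinement, put
\[
x_\lambda=\frac{\Xi^\lambda}{m(\lambda)!},\qquad
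a_\lambda=x_\lambda\prod_{\mu\prec\lambda}(1-x_\mu),\qquad
e_\lambda=a_\lambda^n\Big(\sum_\mu a_\mu^n\Big)^{-1}.
\]
Theorem \ref{T: main} states that the $e_\lambda$ have all the properties in Lim's theorem, and that $\epsilon_\lambda$ involves only proper \emph{strong} refinements of $\lambda$. There are two reasons for this. The $e_\lambda$ are the components of $1$ in a direct sum decomposition $\D=\bigoplus_\lambda a_\lambda^n\D$, so they are orthogonal idempotents. Also, $e_\lambda$ has $\Xi^\lambda$ as a left factor, so its leading term is given directly by the multiplication rule. We need no matrix of characters, no idempotent lifting theorem and no induction over partitions, and we do not use the results of \cite{AW,ES,Lim}.

The ingredients have precedents. Products of elements $x$ and $1-x$, and their high powers, are used for $\mathcal R$-trivial monoids by Berg--Bergeron--Bhargava--Saliola \cite{BBBS} and by Nijholt--Rink--Schwenker \cite[\S\S3--4]{NRS}. The latter authors also work with a triangular regular representation, as we do, but they orthogonalize recursively. Orthogonalizing idempotents by multiplication with a unit is a known device in ring theory; see Camillo--Nielsen \cite{CN}. In characteristic zero, Saliola's idempotents already have $\Xi^\lambda$ as a factor. Our contribution is to combine these ideas into a formula and a proof which work for $\D$ in every characteristic.

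Section \ref{S: prelim} fixes the notation and derives what we need from the multiplication rule. Section \ref{S: idem} proves the theorem. In Section \ref{S: rec}, which is not needed for that proof, we deduce the original statement for the particular elements produced by Lim's recursion.

\section{Preliminary}\label{S: prelim}

Throughout, $n\geq1$ and $F$ is an arbitrary field of characteristic $p\geq 0$. Permutations are composed from left to right.

\subsection{Generalities}
Let $\Comp$ and $\Par$ be the sets of compositions and partitions of $n$. For $q\in\Comp$, let $\ell(q)$ be its number of parts, $m_i(q)$ its number of parts equal to $i$, and $m(q)!=\prod_i m_i(q)!$. A partition $\lambda$ is $p$-regular if $m(\lambda)!\neq0$ in $F$, that is, if $p=0$ or all $m_i(\lambda)<p$. These partitions form the set $\Reg$.

We call $r$ a strong refinement of $q$, written $r\sref q$, if $r$ is obtained by replacing each part $q_j$ by a composition of $q_j$. We write $r<q$ if also $r\neq q$. We call $r$ a weak refinement of $q$, written $r\wref q$, if some rearrangement of $r$ is a strong refinement of $q$. We write $r\prec q$ if also $r$ is not a rearrangement of $q$. Thus
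\[
r<q\ \Longrightarrow\ r\prec q\ \Longrightarrow\ \ell(r)>\ell(q).
\]

For $p>0$, two compositions are $p$-equivalent if permutations with these cycle lengths have conjugate $p'$-parts. For $p=0$, this means that they are rearrangements of each other. Each class contains exactly one $p$-regular partition. Indeed, if $p>0$ and $p\nmid k$, the $p'$-part of a $kp^j$-cycle consists of $p^j$ cycles of length $k$. So the class of $r$ is specified by the integers $\sum_jp^jm_{kp^j}(r)$ for $p\nmid k$, and each of these has a unique expansion in base $p$.

Let $\mathcal C$ be the algebra of functions $\Comp\to F$ which are constant on $p$-equivalence classes. Such a function is determined by its values on $\Reg$. For $\lambda\in\Reg$, let $\Char_\lambda\in\mathcal C$ be the characteristic function of the class of $\lambda$. These functions are orthogonal primitive idempotents of $\mathcal C$ with sum $1$.

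\subsection{The descent algebras}
For $q\in\Comp$, let $\Xi^q\in F\sym n$ be the sum of the permutations whose descents all lie in $\{q_1,q_1+q_2,\ldots\}$. These elements are linearly independent, and $\Xi^{(n)}=1$. Their span $\D$ is an algebra by the following classical rule.

\begin{thm}[{\cite{Sol}, \cite[Proposition 1.1]{GR}}]\label{T: rule}
For $r,q\in\Comp$, we have $\Xi^r\Xi^q=\sum_M\Xi^{s(M)}$. Here $M$ runs over the matrices of non-negative integers with row sums $r$ and column sums $q$, and $s(M)$ lists the nonzero entries of $M$ row by row.
\end{thm}

\subsection{Solomon's homomorphism}
Let $\varphi^q(r)$ be the number of $q$-tabloids fixed by a permutation $g$ with cycle lengths $r$. A tabloid is fixed exactly when each cycle of $g$ lies in one row. Hence $\varphi^q(r)$ counts the maps
\begin{equation}\label{Eq: maps}
h:\{1,\ldots,\ell(r)\}\to\{1,\ldots,\ell(q)\}\quad\text{such that}\quad \sum_{h(i)=j}r_i=q_j\ \text{ for all } j.
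\end{equation}
In particular,
\begin{equation}\label{Eq: phi}
\varphi^q(q)=m(q)!,\qquad\text{and}\qquad \varphi^q(r)=0\ \text{ unless } r\wref q.
\end{equation}
If $p>0$, the tabloids fixed by $g$ are the fixed points of the $p$-part of $g$ on the set of tabloids fixed by the $p'$-part of $g$. So $g$ and its $p'$-part fix the same number of tabloids modulo $p$. For every $p$, we therefore have a linear map
\[
c:\D\to\mathcal C,\qquad c(\Xi^q)=\varphi^q\cdot 1_F .
\]
Let $K=\ker c$. Part (ii) of the next lemma is well known \cite{Sol,AW}; we include its short proof.

\begin{lem}\label{L: tri}\
\begin{enumerate}[(i)]
\item For $r\in\Comp$ and $b\in\D$, we have $\Xi^rb\in c(b)(r)\,\Xi^r+\Span\{\Xi^s:s<r\}$.
\item The map $c$ is an algebra homomorphism, and $K^n=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), we may take $b=\Xi^q$. In Theorem \ref{T: rule} we have $s(M)\sref r$, with equality exactly when each row of $M$ has a single nonzero entry. Recording the columns of these entries identifies such matrices with the maps \eqref{Eq: maps}.

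For (ii), let $\D_k=\Span\{\Xi^s:\ell(s)\geq k\}$. By (i), each $\D_k$ is a right ideal and $\Xi^rb\equiv c(b)(r)\Xi^r$ modulo $\D_{\ell(r)+1}$. Applying this twice gives $c(bb')(r)=c(b)(r)c(b')(r)$, and clearly $c(1)=1$. The same congruence gives $\D_kK\subseteq\D_{k+1}$. As $\D_1=\D$ and $\D_{n+1}=0$, we get $K^n=0$.
\end{proof}

\section{Modular Idempotents of $\D_{n,F}$}\label{S: idem}

In this section, the indices $\lambda,\mu,\nu$ range over $\Reg$.

\begin{defn}\label{D: a}
Let
\[
x_\lambda=\frac{1}{m(\lambda)!}\,\Xi^\lambda,\qquad
a_\lambda=x_\lambda\prod_{\mu\prec\lambda}(1-x_\mu),\qquad
u=\sum_\lambda a_\lambda^n ,
\]
where the factors $1-x_\mu$ are taken in any fixed order.
\end{defn}

\begin{lem}\label{L: a}\
\begin{enumerate}[(i)]
\item We have $c(a_\lambda)=\Char_\lambda$.
\item The sum of right ideals $\sum_\lambda a_\lambda^n\D$ is direct.
\end{enumerate}
\end{lem}
\begin{proof}
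For (i), evaluate the images of the factors of $a_\lambda$ at $\nu$, using \eqref{Eq: phi}. If $\nu\not\wref\lambda$, the factor $x_\lambda$ gives $0$. If $\nu\prec\lambda$, the factor $1-x_\nu$ gives $0$. If $\nu=\lambda$, every factor gives $1$.

For (ii), let $t_\lambda=1-(1-a_\lambda)^n$. By (i), we have $c(t_\lambda)=\Char_\lambda$ and $a_\lambda-a_\lambda^2\in K$. Hence
\[
t_\lambda t_\mu\in K\ \text{ for }\lambda\neq\mu,\qquad\text{and}\qquad (1-t_\lambda)a_\lambda^n=(a_\lambda-a_\lambda^2)^n=0 .
\]
Suppose that $\sum_\lambda y_\lambda=0$ with $y_\lambda\in a_\lambda^n\D$. Then $t_\lambda y_\lambda=y_\lambda$ for every $\lambda$, and so
\[
y_\lambda=t_\lambda y_\lambda=-\sum_{\mu\neq\lambda}t_\lambda y_\mu=-\sum_{\mu\neq\lambda}t_\lambda t_\mu\, y_\mu .
\]
Thus the span $U$ of the $y_\lambda$ satisfies $U\subseteq KU$, whence $U\subseteq K^nU=0$.
\end{proof}

We can now prove the main result.

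\begin{thm}\label{T: main}
The element $u$ is invertible, and the elements
\[
e_\lambda=a_\lambda^n\,u^{-1}\qquad(\lambda\in\Reg)
\]
form a complete set of orthogonal primitive idempotents of $\D$, with $\sum_\lambda e_\lambda=1$ and $c(e_\lambda)=\Char_\lambda$. Moreover,
\[
e_\lambda=\frac{1}{m(\lambda)!}\,\Xi^\lambda+\epsilon_\lambda,
\]
where $\epsilon_\lambda$ is a linear combination of elements $\Xi^s$ with $s<\lambda$, and in particular with $s\prec\lambda$.
\end{thm}
\begin{proof}
By Lemma \ref{L: a}(i), $c(u)=\sum_\lambda\Char_\lambda=1$. So $1-u\in K$, and $u$ has the inverse $\sum_{j=0}^{n-1}(1-u)^j$. It follows that $\sum_\lambda e_\lambda=1$ and $c(e_\lambda)=\Char_\lambda$.

In the equation $e_\mu=\sum_\lambda e_\lambda e_\mu$, the left side lies in $a_\mu^n\D$ and the term $e_\lambda e_\mu$ lies in $a_\lambda^n\D$. Lemma \ref{L: a}(ii) therefore gives $e_\lambda e_\mu=\delta_{\lambda,\mu}e_\mu$.

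If $e_\lambda$ is a sum of two orthogonal idempotents, then one of them lies in $K$, because $\Char_\lambda$ is primitive in $\mathcal C$. That summand is zero, because $K$ is nilpotent. So $e_\lambda$ is primitive.

Finally, $e_\lambda=x_\lambda b$ for some $b\in\D$, by definition. Both $c(e_\lambda)$ and $c(x_\lambda)$ take the value $1$ at $\lambda$, so $c(b)(\lambda)=1$. Lemma \ref{L: tri}(i) with $r=\lambda$ now gives the last assertion.
\end{proof}

\begin{rem}\
\begin{enumerate}[(i)]
\item By the expression for $u^{-1}$, each $e_\lambda$ is an explicit polynomial with integer coefficients in the non-commuting elements $x_\mu$. In particular, it is defined over the prime field of $F$.
\item The idempotents of \cite{Lim} need not be triangular for strong refinement. For $p=2$, the one labelled by $(4,1)$ in \cite[Appendix A]{Lim} involves $\Xi^{(2,1,2)}$, and $(2,1,2)\not\sref(4,1)$.
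\end{enumerate}
\end{rem}

The following example shows that the elements $a_\lambda^n$ need not themselves be idempotents.

\begin{eg}
Let $p=2$ and $n=3$, and write $x=\Xi^{(2,1)}$ and $z=\Xi^{(1,1,1)}$. Theorem \ref{T: rule} gives $x^2=x+z$, $xz=zx=z$ and $z^2=0$. We have $a_{(2,1)}=x$ and $a_{(3)}=1+x$, so
\[
a_{(2,1)}^3=x,\qquad a_{(3)}^3=1+x+z,\qquad u=1+z=u^{-1}.
\]
Therefore $e_{(2,1)}=x+z$ and $e_{(3)}=1+x+z$.
\end{eg}

\section{Comparison with the Recursive Construction}\label{S: rec}

In this section $p>0$. The statement of \cite[Theorem 3.7]{Lim} refers to the elements of \cite[Definition 3.5]{Lim}, and we show that it follows for those elements too. We first recall their definition.

Fix a strict total order $\lhd$ on $\Par$ extending $\prec$, and list $\Reg$ as $\lambda^{(1)}\lhd\cdots\lhd\lambda^{(d)}=(n)$. By \eqref{Eq: phi}, the matrix $(\varphi^{\lambda^{(i)}}(\lambda^{(j)}))_{i,j}$ is triangular and invertible over $F$. So for $1\leq i\leq d+1$ there is a unique linear combination $f_{\geq i}$ of $\Xi^{\lambda^{(1)}},\ldots,\Xi^{\lambda^{(d)}}$ with $c(f_{\geq i})=\sum_{j\geq i}\Char_{\lambda^{(j)}}$. Let $N\geq n$ be a power of $p$, and set
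\[
f_1'=1,\qquad f'_{i+1}=(f_i'f_{\geq i+1}f_i')^N,\qquad e_i'=f_i'-f_{i+1}'\qquad(1\leq i\leq d).
\]

\begin{prop}
The $e_i'$ are orthogonal primitive idempotents with sum $1$. For $\lambda=\lambda^{(i)}$, we have $c(e_i')=\Char_\lambda$ and $e_i'-x_\lambda\in\Span\{\Xi^s:s\prec\lambda\}$.
\end{prop}
\begin{proof}
If $c(b)$ is an idempotent, then $b^{2N}-b^N=(b^2-b)^N=0$. By induction, the $f_i'$ are idempotents with $c(f_i')=c(f_{\geq i})$ and $f_i'f_{i+1}'=f_{i+1}'=f_{i+1}'f_i'$. Also $f'_{d+1}=0$. So the $e_i'$ are orthogonal idempotents with sum $1$ and the stated images. They are primitive for the same reason as the $e_\lambda$.

Fix $\lambda=\lambda^{(i)}$. Let $Y$ be the span of the $\Xi^s$ with $s\wref\lambda$, and let $Z$ be the span of the $\Xi^s$ such that $s$ rearranges to a partition $\mu\lhd\lambda$. Both are two-sided ideals, since $s(M)\wref r$ and $s(M)\wref q$ in Theorem \ref{T: rule}. As $e_j'-e_{\lambda^{(j)}}\in K$, any two-sided ideal containing $e_{\lambda^{(j)}}$ contains $e_j'$, whose image in the quotient is a nilpotent idempotent. Theorem \ref{T: main} thus gives $e_i'\in Y$, and $e_j'\in Z$ for $j<i$.

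Now work modulo $Z$. We have $f_i'=1-\sum_{j<i}e_j'\equiv1$. The element $1-f_{\geq i+1}$ is a combination of the $\Xi^{\lambda^{(j)}}$ whose image under $c$ is $1$ at $\lambda$ and $0$ at $\lambda^{(j)}$ for $j>i$. By triangularity and Theorem \ref{T: main}, $1-f_{\geq i+1}\equiv x_\lambda\equiv e_\lambda$. Hence $f_{i+1}'\equiv(1-e_\lambda)^N=1-e_\lambda$, and so $e_i'\equiv x_\lambda$. We conclude that $e_i'-x_\lambda$ lies in $Y\cap Z=\Span\{\Xi^s:s\prec\lambda\}$.
\end{proof}

\end{document}
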